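# A short proof of global regularity and scattering for the two-dimensional ionic Euler–Poisson system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of Cui's theorem that small irrotational perturbations of equilibrium in the two-dimensional Euler–Poisson system for ions are global and scatter. We keep the same norms and conclusions. The resonance analysis is replaced by the generator of dilations and a local smoothing inequality.

## 1. The result

Let $1+n$ be the ion density and $v=\nabla\psi$ the velocity on $\mathbb R^2$. Writing $n=|D|\rho$, the system is
$$
\rho_t+|D|^{-1}\operatorname{div}((1+n)v)=0,\qquad 
\psi_t+\tfrac12|v|^2=-\log(1+n)-\phi,\qquad 
\Delta\phi=e^\phi-1-n. \tag{1}
$$
We identify functions of $r=|\xi|$ with radial symbols, and set
$$
q(r)=\sqrt{\frac{2+r^2}{1+r^2}},\quad \lambda(r)=rq(r),\quad \Lambda=\lambda(D),\quad U=\psi+iq(D)\rho,\quad V=e^{-it\Lambda}U .
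$$
Let $\Omega=x_1\partial_2-x_2\partial_1$, $\delta=10^{-5}$ and $\alpha=1-20\delta$.

Fix a smooth radial $\varphi$, equal to $1$ on $|x|\le5/4$ and supported in $|x|\le 3/2$. For dyadic $K$, let $\chi_K=\varphi(\cdot/K)-\varphi(2\,\cdot/K)$ and $P_K=\chi_K(D)$. For dyadic $R\ge\max(1,1/K)$, let $Q_R$ be multiplication by $\chi_R(x)$, or by $\varphi(x/R)$ for the smallest $R$. Define
$$
\|f\|_Z=\sup_{K,R}\ \max(1,K)^{10}K^\delta(KR)^\alpha\|Q_RP_Kf\|_2,
$$
$$
\|f\|_X=\|(|D|^\delta+|D|^{N_0})f\|_2+\||D|^\delta\Omega^{N_1}f\|_2+\max_{a\le N_2}\|\Omega^af\|_Z .
$$

**Theorem 1.** *Let the integers $N_0,N_1,N_2$ satisfy $4N_2+400\le3N_1\le6N_2$ and $N_0\ge50N_1$. If $\varepsilon_0=\|U_0\|_X$ is small enough, then (1) has a unique global solution with $U(0)=U_0$ and $(n,v)\in C([0,\infty);H^3)$. There is a $V_\infty$ such that, for all $t\ge0$,*
$$
\|V(t)\|_X\lesssim\varepsilon_0,\qquad \max_{a\le N_2}\|\Omega^a(V(t)-V_\infty)\|_Z\lesssim\varepsilon_0^2(1+t)^{-\delta^2}.
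$$

The choice $(N_0,N_1,N_2)=\delta^{-4}(10^5,10^3,600)$ gives the main theorem of Cui [1]. The statement in [1] prints the $Z$ bound on $U$. The bound proved there concerns $V$, as it must, since $e^{it\Lambda}$ is not uniformly bounded on $Z$. The Sobolev norms of $U$ and $V$ agree.

**Previous results.** In three dimensions, global solutions were constructed by Guo [6] for electrons and by Guo and Pausader [7] for ions. The two-dimensional electron case is due to Ionescu and Pausader [10] and to Li and Wu [14]. See [5] for the pressureless ion system and a recent survey.

The only proof I know for ions in two dimensions is Cui's, which adapts the methods of [3, 4]. There are two obstacles: the quadratic phase degenerates at frequency zero, and waves near the circle $|\xi|=\gamma:=\sqrt{1+\sqrt7}$ decay only like $t^{-5/6}$.

**What is new.** The contribution is the proof, which has three main steps.

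1. We measure the spatial weight with $S=\xi\cdot\nabla_\xi$ and $\Omega$. At low frequency the quadratic phase $\Phi$ satisfies $|S\Phi|\lesssim|\Phi|$. Together with local smoothing, this handles the low-frequency resonances in one lemma (Lemma 7).
2. A cubic product of waves at frequency $\gamma$ oscillates in time at a known frequency. One integration by parts in time then gives the weighted bound (Lemma 8).
3. In the variable $\log(1+n)$, the only quasilinear term is scalar transport. The cancellation needed for the high-frequency energy becomes an integration by parts in $x$.

Compared with [1], we need no description of space resonances or iterated resonances, no decomposition in modulation, no improved propagation speed, and no Weyl calculus. Beyond standard Fourier and Sobolev inequalities, we use only van der Corput's lemma and classical local existence. As a by-product, $(N_0,N_1,N_2)=(20000,400,200)$ suffices.

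The tools have well-known sources. Normal forms are due to Shatah [15], vector fields to Klainerman [13], and the lower bound for $\Phi$ to [7]. Pairing local smoothing [2] with spatial decay follows Keel, Smith and Sogge [12]. Averaging over time shifts comes from [4], and the polar reduction in Lemma 3 is also used in [1]. Lemma 8 is inspired by the treatment of mKdV in [8], and §5.2 is a modified energy argument in the spirit of [9].

**Notation.** We write $f^+=f$, $f^-=\bar f$, $f^y=f(\cdot-y)$, $u=|D|U$ and $G=(1-\Delta)^{-1}$. For a tuple of translations, $|y|=\max|y_j|$. The letter $A$ denotes Mikhlin symbols, $|\partial^\beta A|\lesssim_\beta|\xi|^{-|\beta|}$, with uniform bounds. The cutoff $\tilde\chi_K$ is radial, equals $1$ on $\operatorname{supp}\chi_K$, and is supported in $K/2\le|\xi|\le2K$.

## 2. Reduction to one dyadic time interval

A *local series of order $d_0$* is an expression
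$$
\sum_{d\ge d_0}\int n^{y_1}\cdots n^{y_d}\,d\nu_d(y),\qquad \int e^{|y|/2}\,d|\nu_d|\le C^d,
$$
where each measure $\nu_d$ is invariant under simultaneous rotations. This class is closed under products and under $G$.

For small $n$, the potential $\phi$ is a local series. Indeed, solve $\phi=Gn-G(e^\phi-1-\phi)$ degree by degree. The weighted masses are majorized by the Taylor coefficients of the analytic solution of $c(z)=C(z+e^{c(z)}-1-c(z))$, $c(0)=0$. The potential is unique because $e^\phi$ is increasing.

Hence (1) becomes
$$
(\partial_t-i\Lambda)U=\mathcal N=\sum_{d\ge2}\mathcal N_d,\qquad
\mathcal N_2=\tfrac12\big(n^2-|v|^2+G((Gn)^2)\big)-iq(D)|D|^{-1}\operatorname{div}(nv), \tag{2}
$$
where $\mathcal N_{\ge3}$ is a local series. The form $\mathcal N_2$ commutes with rotations and is a finite sum of terms $A_0(D)(A_1(D)u^\pm\,A_2(D)u^\pm)$.

Define
$$
E=\sum_{(a,s)\in\{(0,N_0),(N_1,\delta)\}}\ \sum_K K^{2\delta-2}\langle K\rangle^{2s-2\delta}\|P_K\Omega^au\|_2^2 .
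$$
Then $E^{1/2}$ is equivalent to the Sobolev part of $\|V\|_X$.

**Proposition 2.** *Let $\hat U_0\in C_c^\infty(\mathbb R^2\setminus0)$, and suppose $\|V\|_X\le\varepsilon\ll1$ on $[0,T_*]$. Let $T\ge1$ and $I=[t_1,t_2]\subset[0,T_*]\cap[T-1,2T-1]$. Then*
$$
|E(t_2)-E(t_1)|\lesssim\varepsilon^3T^{-\delta^2}, \tag{3}
$$
$$
\max_{a\le N_2}\|\Omega^a(V(t_2)-V(t_1))\|_Z\lesssim\varepsilon^2T^{-\delta^2}. \tag{4}
$$

*Proof of Theorem 1 from Proposition 2.* With $h=\log(1+n)$, the equations are
$$
h_t+v\cdot\nabla h+\operatorname{div}v=0,\qquad v_t+v\cdot\nabla v+\nabla h=-\nabla\phi .
$$
This is a symmetric hyperbolic system with a lower-order source. The classical energy method [11] gives unique local solutions for small $H^3$ data, with Lipschitz dependence in $L^2$. They continue, with their higher regularity, as long as the $H^3$ norm stays small. The same estimates with polynomial weights preserve the Schwartz class.

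For data as in Proposition 2, $U(t)$ is therefore a finite sum of Mikhlin multipliers applied to continuous Schwartz-valued functions. So $\|V(t)\|_X$ is finite and continuous. Summing (3) and (4) over dyadic $T$ gives $\|V\|_X\le C\varepsilon_0+C\varepsilon^{3/2}$. A continuity argument gives a global solution with $\varepsilon\lesssim\varepsilon_0$.

Approximate general data by
$$
\sum_{2^{-j}\le K\le2^j}\tilde\chi_K(D)\big(\varphi(2^{-j}x)P_KU_0\big).
$$
These functions have $X$ norm $O(\varepsilon_0)$ and converge in the Sobolev part of $X$. The corresponding $u$ converge in $L^2$, locally uniformly in time. The $X$ bound and (4) pass to the limit by lower semicontinuity. Summing (4) gives $V_\infty$ and the stated rate. ∎

The rest of the paper proves Proposition 2. Unless stated otherwise, $t\in I$. We write $\lessapprox$ for an inequality up to a fixed power of $\log(2+T)$, and
$$
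\mathcal D[F]=\int_Ie^{-it\Lambda}F(t)\,dt .
$$

## 3. Linear estimates

Differentiation gives
$$
\lambda'=\frac{r^4+2r^2+2}{(1+r^2)^{3/2}(2+r^2)^{1/2}},\qquad 
\lambda''=\frac{r(r^4-2r^2-6)}{(1+r^2)^{5/2}(2+r^2)^{3/2}} .
$$
Thus $\lambda'>0.7$. It decreases from $\sqrt2$ on $[0,\gamma]$ and then increases to $1$. Also $|\lambda''|\sim r|r-\gamma|\langle r\rangle^{-5}$.

Fix $c_0\in(0,1/10)$ so small that
$$
\lambda'\le1\ \text{ on } |r-\gamma|\le c_0,\qquad \lambda(3\gamma+3c_0)<3\lambda(\gamma).
$$
The second condition can be met because $q$ is strictly decreasing. Let $\chi^c$ be a cutoff supported in $|r-\gamma|\le c_0$ and equal to $1$ near $\gamma$. Fix $c_1\in(0,1/4]$ with $\lambda'\ge1.3$ on $[0,2c_1]$.

Define
$$
\|w\|_*=\|\langle x\rangle^{1/2}w\|_\infty,\qquad
\|f\|_Y=\max_{l\le4}\sup_KK^\delta\langle K\rangle^{100}\|\langle Kx\rangle^{9/10}P_K\Omega^lf\|_2 .
$$
Mikhlin multipliers are bounded on $Y$. Moreover,
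$$
\|\Omega^aV\|_Y\lesssim\varepsilon\qquad(a\le N_2). \tag{5}
$$
To see this, let $g=K^\delta Q_RP_KV$ and $\langle\Omega\rangle=(1-\Omega^2)^{1/2}$. The $X$ bound gives
$$
\|\langle\Omega\rangle^{N_2}g\|_2\lesssim\varepsilon(KR)^{-\alpha},\qquad 
\|\langle\Omega\rangle^{N_1}g\|_2\lesssim\varepsilon,\qquad 
\|g\|_2\lesssim\varepsilon\langle K\rangle^{1-N_0}.
$$
Apply Hölder's inequality to the angular Fourier series, with weights $0.96$, $0.03$, $0.01$, and sum over $R$. This proves (5), since $0.96N_2+0.03N_1\ge N_2+4$, $0.96\alpha>0.9$ and $0.01(N_0-1)>100$.

**Lemma 3.** *Let $\|f\|_Y\le1$, $t\in\mathbb R$, $F=e^{it\Lambda}P_Kf$ and $\beta_K=K^{-\delta}\langle K\rangle^{-90}$. Let $\sigma$ be a radial Mikhlin symbol.*

*(a) If $\lambda'$ takes values in an interval $J$ on $\operatorname{supp}(\sigma\tilde\chi_K)$, and $d=\operatorname{dist}(|x|,|t|J)$, then*
$$|\sigma(D)F(x)|\lesssim\beta_KK\langle Kx\rangle^{-1/2}\langle Kd\rangle^{-9/10}.$$

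*(b) If $\sigma(\gamma)=0$, then $\|\sigma(D)F\|_*\lesssim\beta_KK^{-1}\langle t\rangle^{-1/2}$.*

*(c) $\|\chi^c(D)F\|_*\lesssim\langle t\rangle^{-1/3}$ and $\|F\|_4\lesssim\beta_K(K\langle t\rangle)^{-1/2}\log(2+|t|)$.*

*Proof.* Write $\widehat{P_Kf}(re^{i\theta})=K^{-1}\sum_kg_k(r/K)e^{ik\theta}$. The definition of $Y$ gives
$$
\sum_k\langle k\rangle^2\|g_k\|_{H^{9/10}(\mathbb R)}\lesssim\beta':=K^{-\delta}\langle K\rangle^{-100},
$$
and $\|\check g_k\|_1\lesssim\|g_k\|_{H^{9/10}}$. By stationary phase,
$$
\int_0^{2\pi}e^{iz\cos\theta+ik\theta}d\theta=\sum_\pm e^{\pm iz}j_k^\pm(z),\qquad 
|j_k^\pm|+|z\partial_zj_k^\pm|\lesssim\langle k\rangle^2\langle z\rangle^{-1/2}.
$$
(Localize near $\theta=0,\pi$. For $z\partial_zj_k^\pm$, first integrate by parts once in $\theta$.) Hence $\sigma(D)F(x)$ is a sum over $k$ and $\pm$ of integrals
$$
\int e^{i(t\lambda(r)\pm|x|r)}H(r)\,g_k(r/K)\,dr,\qquad 
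\|H'\|_1\lesssim\langle k\rangle^2\langle Kx\rangle^{-1/2}\|(\sigma\tilde\chi_K)'\|_1,
$$
with $H$ supported in $\Sigma=\operatorname{supp}(\sigma\tilde\chi_K)\subset(0,\infty)$.

Van der Corput's lemma [16, Ch. VIII] states that, if $\vartheta'$ has boundedly many intervals of monotonicity,
$$
\Big|\int e^{i\vartheta}H\Big|\lesssim\|H'\|_1\min\big(|\Sigma|,\ (\inf\nolimits_\Sigma|\vartheta'|)^{-1},\ (\inf\nolimits_\Sigma|\vartheta''|)^{-1/2}\big).
$$
Inserting $g_k(r/K)=\int\check g_k(y)e^{iyr/K}dy$, we get
$$
|\sigma(D)F|\lesssim\beta'\langle Kx\rangle^{-1/2}\|(\sigma\tilde\chi_K)'\|_1\min\big(|\Sigma|,(|t|\inf\nolimits_\Sigma|\lambda''|)^{-1/2}\big). \tag{6}
$$

This gives (a) when $Kd\le1$. When $Kd>1$, the part $|y|\le Kd/2$ has $|\vartheta'|\ge d/2$. The rest of $g_k$ has $L^2$ norm $\lesssim(Kd)^{-9/10}\|g_k\|_{H^{9/10}}$, and we apply Cauchy–Schwarz in $r$. This proves (a).

On the support of $1-\chi^c$, (6) gives (b) directly. Split $\chi^c(D)F$ into dyadic pieces $F_\mu$ with $|r-\gamma|\sim\mu$, ending with one piece $|r-\gamma|\lesssim\mu\sim\langle t\rangle^{-1/3}$. Since $\hat f$ is bounded near the circle, (6) yields
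$$
\|F_\mu\|_2\lesssim\mu^{1/2},\qquad \|F_\mu\|_*\lesssim(\langle t\rangle\mu)^{-1/2}.
$$
A symbol vanishing at $\gamma$ contributes an extra factor $\mu$. Summing proves (b) and the first part of (c).

For the $L^4$ bound on $|x|\ge|t|/2$, apply $\|\cdot\|_4^2\le\|\cdot\|_2\|\cdot\|_\infty$ to each piece. On $|x|\le|t|/2$, part (a) gives $|F|\lesssim\beta'\langle K\rangle\langle x\rangle^{-1/2}\langle t\rangle^{-1/2}$, which we integrate. ∎

A *wave* is a function $w=A(D)\langle D\rangle^{50}\Omega^lu^\pm$ with $l\le N_2$. By (5), we may sum Lemma 3 over $K$. Using
$$\sum_{K\le1}\min(K^{3/2-\delta},T^{-1/2}K^{-\delta})\lesssim T^{-1/2+\delta/3},$$
we find that every wave satisfies
$$
\|w\|_2\lesssim\varepsilon,\qquad\|w\|_4\lessapprox\varepsilon T^{-1/2},\qquad\|w\|_\infty\lesssim\varepsilon T^{-5/6}, \tag{7}
$$
$$
\|\sigma(D)w\|_*\lesssim\varepsilon T^{-1/2+\delta/3}\quad\text{if }\sigma(\gamma)=0, \tag{8}
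$$
$$
|w|\lesssim\varepsilon T^{-1+\delta/3}\ \text{ for }|x|\ge1.1t,\qquad |w|\lesssim\varepsilon|x|^{-7/5}\ \text{ for }|x|\ge4T. \tag{9}
$$
Here (a) is used on $|x|\le t/2$, on $|x|\ge4T$, and for $\chi^c(D)w$ on $|x|\ge1.1t$. These bounds use only the $Y$ norm of the profile.

For $l\le N_2$, Lemma 3 and Bernstein's inequality also give
$$
\|P_K\Omega^lU\|_4\lessapprox\varepsilon\beta_K(KT)^{-1/2},\qquad 
\|P_K\Omega^lU\|_\infty\lessapprox\varepsilon\beta_K\min(K,T^{-1/2}). \tag{10}
$$

**Lemma 4 (local smoothing).** *Uniformly in $y$, for any functions $w$ and $F$,*
$$
\|\mathcal D[w^yF]\|_2\lessapprox\Big(\int_I\|w\|_*^2\,dt\Big)^{1/2}\sup_I\|F\|_2 .
$$

*Proof.* Split frequency space into four sectors around the coordinate half-axes. On a sector around the first axis, $\xi\mapsto(\lambda(\xi),\xi\cdot e_2)$ is injective, with Jacobian bounded below. For $\hat g$ supported there, Plancherel gives $\sup_{x_1}\|e^{it\Lambda}g\|_{L^2_{t,x_2}}\lesssim\|g\|_2$. The other sectors are symmetric.

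Thus $\|e^{it\Lambda}g\|_{L^2(\mathbb R\times B(y,r))}\lesssim r^{1/2}\|g\|_2$ for every $g$. Sum over dyadic $r\le T$, and use unitarity on $|x-y|\gtrsim T$. This gives
$$\|\langle x-y\rangle^{-1/2}e^{it\Lambda}g\|_{L^2(I\times\mathbb R^2)}\lessapprox\|g\|_2.$$
The lemma follows by duality. ∎

**Lemma 5.** *Let $d\in\{2,3,4\}$. For $l\le N_2$,*
$$
\begin{gathered}
\|\Omega^l\mathcal N\|_{H^{50}}\lessapprox\varepsilon^2T^{-1},\qquad 
\|\Omega^l\mathcal N_{\ge d}\|_{H^{50}}\lesssim\varepsilon^dT^{-5(d-1)/6},\\
\|P_K\Omega^l\mathcal N\|_\infty\lesssim\varepsilon^2\langle K\rangle^{-50}\min(K,T^{-5/3}).
\end{gathered}\tag{11}
$$
*If $(l,s)=(0,N_0)$, or if $l\le N_1$ and $s=\delta$, then*
$$
\|\Omega^l\mathcal N_{\ge d}\|_{H^{s-1}}\lesssim\varepsilon^dT^{-5(d-1)/6},\qquad 
\|P_K\Omega^l\mathcal N\|_{4/3}\lessapprox\varepsilon^2\langle K\rangle T^{-1/2}. \tag{12}
$$
*The same bounds hold for every local series of order at least two.*

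*Proof.* Let $l\le N_2$. By the Leibniz rule, $\langle D\rangle^{50}\Omega^l\mathcal N_2$ is a finite sum of terms $A(D)(w_1w_2)$, with $w_j$ waves. In degree $d\ge3$ we get at most $C^d$ terms $\int\prod w_j^{y_j}\,d\nu_d$. So (11) follows from (7) and Hölder. The series converge because $\varepsilon$ is small.

For $s=N_0$, use the tame product inequality. For $l\le N_1\le2N_2$, at most one factor carries more than $N_2$ rotations. That factor lies in $H^{\delta-1}$, and the others are waves. Now use the product bounds $H^{\delta-1}\cdot W^{1,\infty}\subset H^{\delta-1}$ and $H^{-1}\cdot W^{1,4}\subset W^{-1,4/3}$. ∎

## 4. Quadratic interactions

### 4.1. Symbols and phases

Write $m[f_1,f_2]$ for the bilinear multiplier with symbol $m(\xi_1,\xi_2)$, and put $\xi=\xi_1+\xi_2$. Trilinear multipliers are written in the same way.

A *block* is the support of $\tilde\chi_K(\xi)\tilde\chi_{K_1}(\xi_1)\tilde\chi_{K_2}(\xi_2)$. Let $\underline K$ and $\overline K$ be the least and greatest of $K,K_1,K_2$. The two greatest are comparable.

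As coordinates, take the frequency $\eta\in\{\xi,\xi_1,\xi_2\}$ of size $\underline K$ and one other frequency $\zeta$. For $m$ supported in the block, set
$$
\|m\|=\max_{|\beta|+|\beta'|\le4}\underline K^{|\beta|}\,\overline K^{|\beta'|}\|\partial_\eta^\beta\partial_\zeta^{\beta'}m\|_\infty .
$$
Rescaling, Cauchy–Schwarz and Plancherel in $\mathbb R^4$ give
$$
\iint|\check m(y,y')|\,(1+\underline K|y|+\overline K|y'|)\,dy\,dy'\lesssim\|m\|. \tag{13}
$$
Consequently
$$
m[f_1,f_2]=\int f_1^{y_1}f_2^{y_2}\,d\nu(y),\qquad\int\langle\underline Ky\rangle\,d|\nu|\lesssim\|m\|. \tag{14}
$$
In particular, all Hölder inequalities hold for $m[\cdot,\cdot]$, with constant $O(\|m\|)$.

On symbols, let $S=\sum\xi_j\cdot\nabla_{\xi_j}$, and let $\Omega$ generate simultaneous rotations. The argument for (13) shows that $Sm$ and $\Omega m$ are Fourier transforms of measures of mass $O(\|m\|)$.

For signs $\iota_1,\iota_2$, the phase is $\Phi=-\lambda(\xi)+\iota_1\lambda(\xi_1)+\iota_2\lambda(\xi_2)$.

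**Lemma 6.** *Let $\ell=\langle\underline K\rangle^2\langle1/\overline K\rangle^2$. Then $\|m/\Phi\|\lesssim\ell^5\underline K^{-1}\|m\|$. If $\overline K\le1$, there is an $L>0$ such that $|\Phi|\ge L$ on the block and $\|m(S\Phi-\Phi)\|\lesssim L\|m\|$.*

*Proof.* Let $r_1\le r_2\le r_3$ be the lengths of the three frequencies, so $r_3\le r_1+r_2$. Since $\lambda$ increases and $q$ decreases,
$$
|\Phi|\ge\lambda(r_1)+\lambda(r_2)-\lambda(r_1+r_2)\ge r_1\big(q(r_1)-q(r_1+r_2)\big)\gtrsim\frac{r_1r_2^2}{\langle r_1\rangle^2\langle r_2\rangle^2}\sim\frac{\underline K}{\ell}.
$$
If $\underline K\ll\overline K$ and the two large terms of $\Phi$ have the same sign, put $K_*=\overline K$. In that case $|\Phi|\gtrsim K_*$. Otherwise put $K_*=\underline K$. In both cases $|\Phi|\gtrsim K_*/\ell$.

The derivatives of $\Phi$, normalized as in $\|\cdot\|$, are $O(K_*)$. This needs comment only when $\underline K\ll\overline K$ and the large terms have opposite signs. Then we use
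$$
\lambda(\zeta\pm\eta)-\lambda(\zeta)=\pm\eta\cdot\int_0^1\nabla\lambda(\zeta\pm\theta\eta)\,d\theta .
$$
The quotient rule gives the first claim.

The function $S\Phi-\Phi$ has the same form as $\Phi$, with $\lambda$ replaced by $r\lambda'-\lambda=r^2q'(r)$. This is a symbol of order three at the origin. By the same argument, the normalized derivatives of $S\Phi-\Phi$ are $O(K_*\overline K^2)$. Take $L=cK_*\overline K^2$. ∎

### 4.2. Three kinds of blocks

We must estimate
$$D_K=P_K\Omega^a(V(t_2)-V(t_1))=P_K\mathcal D[\Omega^a\mathcal N].$$
Its quadratic part is a sum, over $K_1,K_2$, signs, and $a_1+a_2=a$, of terms
$$
B=P_K\mathcal D\big[m[U_1,U_2]\big],\qquad U_j=P_{K_j}\Omega^{a_j}U^{\iota_j},\qquad\|m\|\lesssim K_1K_2 . \tag{15}
$$
Put $\kappa=3\delta/2$ and $K_T=2^{-10}T^{-\kappa}$.

A block is *tiny* if $\min(K_1,K_2)<1/T$. For these we use Bernstein's inequality:
$$
\|B\|_2\lesssim TK_1K_2\min(K_1,K_2)\sup_I\|U_1\|_2\|U_2\|_2. \tag{16}
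$$

A block is *low* if it is not tiny, $K\le K_T$, and $K_1,K_2\le1/2$.

All other blocks are *nonresonant*. In these, either $K>K_T$, or $K_1\sim K_2$ and both are at least $1/4$. Put
$$b=m/(i\Phi),\qquad \dot U_j=(\partial_t-i\iota_j\Lambda)U_j=P_{K_j}\Omega^{a_j}\mathcal N^{\iota_j}.$$
Integration by parts in time and Lemma 6 give
$$
B=P_K\Big[e^{-it\Lambda}b[U_1,U_2]\Big]_{t_1}^{t_2}-P_K\mathcal D\big[b[\dot U_1,U_2]+b[U_1,\dot U_2]\big], \tag{17}
$$
$$
\|b\|\lesssim K^{-1}\langle\underline K\rangle^{10}\langle\overline K\rangle^2\langle1/\overline K\rangle^8 . \tag{18}
$$
Here we used $K_1K_2/\underline K\sim\overline K^2/K$.

### 4.3. Low blocks

Define $\widehat{Sf}=S\hat f$ and $\|f\|_\Gamma=\|f\|_2+\|Sf\|_2+\|\Omega f\|_2$. If $\hat g$ is supported in $|\xi|\sim K\lesssim1$, Plancherel gives
$$
\|Q_Rg\|_2\lesssim(KR)^{-1}\|g\|_\Gamma . \tag{19}
$$
Consider an integral $\int_I\int_{\sum\xi_j=\xi}e^{it\Phi}m\prod\hat f_j$. Dilating or rotating all frequencies together shows that $S$ and $\Omega$ act on it by the Leibniz rule, up to a constant multiple of the integral itself. Note that $\Omega\Phi=0$.

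**Lemma 7.** *In a low block, let $f_j(t)$ have Fourier support in $\operatorname{supp}\tilde\chi_{K_j}$, and set*
$$\mathcal B=P_K\mathcal D\big[m[e^{i\iota_1t\Lambda}f_1,e^{i\iota_2t\Lambda}f_2]\big].$$

*(i) If $\|f_1\|_Y\lesssim\varepsilon$, then $\|\mathcal B\|_2\lessapprox\varepsilon K_2^\delta\sup_I\|f_2\|_2$. The same holds with the indices exchanged.*

*(ii) If $\|f_j\|_Y\lesssim\varepsilon$ and $\|\partial_tf_j\|_2\lessapprox\varepsilon/T$ for $j=1,2$, then*
$$\|\mathcal B\|_\Gamma\lessapprox\varepsilon^2+\varepsilon\sum_jK_j^\delta\sup_I\|Sf_j\|_2 .$$

*Proof.* (i) We have $K_1^{-\delta}K_2^{1-\delta}\lesssim1$. This is clear if $K_2\lesssim K_1$. Otherwise it follows from $K_2\sim K\le T^{-\kappa}$ and $K_1\ge1/T$.

Lemma 3(b), with $\sigma=1-\chi^c$, gives $\|e^{it\Lambda}f_1\|_*\lesssim\varepsilon K_1^{-1-\delta}\langle t\rangle^{-1/2}$ for all real $t$. By (14) and Lemma 4,
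$$\|\mathcal B\|_2\lessapprox\varepsilon K_1^{-\delta}K_2\sup_I\|f_2\|_2,$$
which proves (i). The bound is uniform if $t$ is replaced by $t+\tau$ in all three propagators, because $\int_I\langle t+\tau\rangle^{-1}dt\lessapprox1$.

(ii) Part (i) covers the terms where $S$ or $\Omega$ falls on the symbol or on an input. The remaining term has symbol
$$
it\,m\,(S\Phi)\,e^{it\Phi}=t\,m\,\frac{S\Phi}{\Phi}\,\partial_te^{it\Phi}.
$$
The function $(1-\varphi(2r))/r$ lies in $H^1(\mathbb R)$ and has an integrable derivative. Taking its Fourier transform and rescaling, we get, for $|\Phi|\ge L$,
$$
\frac L\Phi=\int k(\tau)e^{i\tau\Phi}d\tau,\qquad\|k\|_1\lesssim1,\qquad|k(\tau)|\lesssim|\tau|^{-1}.
$$
By Lemma 6,
$$
m\frac{S\Phi}\Phi=m+m'\int k(\tau)e^{i\tau\Phi}d\tau,\qquad\|m'\|\lesssim K_1K_2 .
$$
The factor $e^{i\tau\Phi}$ only shifts the three propagators.

Integrate by parts in $t$. The interior terms are $\lessapprox\varepsilon^2$ by (i), since $t\|\partial_tf_j\|_2\lessapprox\varepsilon$. By the $L^4$ bound in Lemma 3(c), the boundary term at time $t$ with shift $\tau$ is at most
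$$C\varepsilon^2\,t\,\langle t+\tau\rangle^{-1}\log^2(2+|t+\tau|).$$
This is $\lessapprox\varepsilon^2$ at $\tau=0$. So is its integral against $|k|$, because $|k|\lesssim1/t$ where $|t+\tau|\le t/2$. ∎

## 5. The energy estimate

Fix $(a,s)=(0,N_0)$ or $(N_1,\delta)$.

### 5.1. Frequencies $K\le T^{1/10}$

We show that
$$
\langle K\rangle^s\|D_K\|_2\lessapprox
\begin{cases}\varepsilon^2,&K\le K_T,\\ \varepsilon^2T^{-1/10},&K_T<K\le T^{1/10}.\end{cases} \tag{20}
$$
These frequencies then change $E$ by $\lessapprox\varepsilon^3(K_T^\delta+T^{-1/10})$. This suffices for (3), since $\kappa\delta>\delta^2$.

By (12), $\mathcal N_{\ge3}$ contributes $O(\varepsilon^3\langle K\rangle T^{-2/3})$ to (20).

In (15), label the inputs so that $a_1\le a_2$ if $a=N_1$, and $K_1\le K_2$ if $a=0$. Then $a_1\le N_2$, so (5), (10) and (11) apply to the first input. Moreover,
$$
\langle K\rangle^s\lesssim\langle K_1\rangle\langle K_2\rangle^s,\qquad\langle K_2\rangle\lesssim\langle K\rangle\langle K_1\rangle,
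$$
$$
\langle K_2\rangle^s\|U_2\|_2\lesssim\varepsilon\langle1/K_2\rangle^\delta,\qquad
\langle K_2\rangle^s\|\dot U_2\|_2\lesssim\varepsilon^2\langle K_2\rangle T^{-5/6}.
$$

By (16), the tiny blocks contribute $O(\varepsilon^2\langle K\rangle T^{-1+\delta})$ in total. By Lemma 7(i), each low block contributes $\lessapprox\varepsilon^2$.

For a nonresonant block with $K\le K_T$, we have $\|b\|\lesssim K^{-1}\langle K_1\rangle^{12}$. Bernstein's inequality $\|P_Kg\|_2\lesssim K\|g\|_1$ cancels the factor $K^{-1}$. Thus (17) and (10)–(12) give
$$
\|B\|_2\lesssim\langle K_1\rangle^{12}\sup_I\big(\|U_1\|_2\|U_2\|_2+T\|\dot U_1\|_2\|U_2\|_2+T\|U_1\|_4\|\dot U_2\|_{4/3}\big)\lessapprox\varepsilon^2\langle K_1\rangle^{-1}.
$$

For a nonresonant block with $K>K_T$, we have $\|b\|\lesssim T^{9\kappa}\langle K\rangle\langle K_1\rangle^{12}$. In (17), put the first input in $L^\infty$ and the second in $L^2$. The largest term is the one containing $\dot U_2$, and we get
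$$
\langle K\rangle^s\|B\|_2\lessapprox\varepsilon^2\langle K\rangle^2\langle K_1\rangle^{-1}T^{9\kappa+1-(1/2-\delta)-5/6}\lesssim\varepsilon^2\langle K_1\rangle^{-1}T^{-1/10}.
$$
Summing over blocks that are not tiny costs only logarithms. This proves (20).

### 5.2. Frequencies $K>T^{1/10}$

Let $z=|D|\psi+iq(D)h$, $W=\Omega^az$ and $W_K=P_KW$. Since $h-n$ is a local series of order two, Lemma 5 gives $\|W-\Omega^au\|_{H^{s-1}}\lesssim\varepsilon^2T^{-5/6}$. We may therefore use $W$ in place of $\Omega^au$.

The equation for $z$ is $(\partial_t-i\Lambda)z=\mathcal Q(z,z)+\mathcal C$, where $\mathcal Q$ is symmetric and real bilinear:
$$
\mathcal Q(z,z)=-\tfrac12|D||v|^2-iq(D)(v\cdot\nabla h)-\tfrac12|D|G\big(h^2-(Gh)^2\big).
$$
The remainder $\mathcal C$ is $|D|G$ applied to a local series of order three. Hence $\|\Omega^a\mathcal C\|_{H^{s-1}}\lesssim\varepsilon^3T^{-5/3}$.

For $K\ge T^{1/10}/2$, let the subscript $\ll$ denote $\sum_{M\le2^{-10}K}P_M$. We claim that
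$$
K^{s-1}\|P_K\Omega^a\mathcal Q(z,z)-2P_K\mathcal Q(z_\ll,W)\|_2\lesssim\varepsilon^2K^{-30}.
$$
The omitted terms are of two kinds.

- The first is $\mathcal Q(z-z_\ll,z-z_\ll)$ if $a=0$, and $2\mathcal Q(z-z_\ll,W)$ if $a=N_1$. We bound these in $L^2$ and $H^{-2}$ respectively, using $\|z-z_\ll\|_{H^5}\lesssim\varepsilon K^{6-N_0}$.
- The others are $\mathcal Q(\Omega^lz,\Omega^{N_1-l}z)$ with $0<l<N_1$. Interpolation with $N_0\ge50N_1$ gives $\|\Omega^lu\|_{H^{40}}\lesssim\varepsilon$ for all $l<N_1$. The same holds for $z$, because $H^{40}$ is an algebra. So these terms are $O(\varepsilon^2)$ in $H^{39}$.

Next, if $z_j$ corresponds to $(v_j,h_j)$, then
$$
\begin{aligned}
2P_K\mathcal Q(z_1,z_2)+v_1\cdot\nabla P_Kz_2={}&-[P_K|D|,v_1]\cdot v_2-i[P_Kq(D),v_1]\cdot\nabla h_2\\
&-iP_Kq(D)(v_2\cdot\nabla h_1)-P_K|D|G(h_1h_2-Gh_1\,Gh_2).
\end{aligned}
$$
When $z_1$ has frequency $M\le2^{-10}K$, each symbol on the right has norm $O(\langle M\rangle)$, by the mean value theorem. In these terms we replace $P_Mz$ by $|D|P_MU$, and control the error by the last bound in (11).

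Write $\|g\|_s^2=\sum_{K\ge T^{1/10}/2}K^{2s-2}\|g_K\|_2^2$ and $U_M=P_MU$. We have shown that
$$
(\partial_t-i\Lambda+v_\ll\cdot\nabla)W_K=\sum m[U_M^{\iota_1},W_{K'}^{\iota_2}]+F_K, \tag{21}
$$
where $\|m\|\lesssim M\langle M\rangle$ and $\|F\|_s\lesssim\varepsilon^2T^{-3/2}$. The sum runs over signs, $M\le2^{-10}K$ and $K'\in\{K/2,K,2K\}$. By (7), it follows that
$$
(\partial_t-i\Lambda+v\cdot\nabla)W_K=F'_K,\qquad\|F'\|_s\lessapprox\varepsilon^2T^{-5/6}. \tag{22}
$$

Pair (21) with $W_K$. The transport term gives $\int(\operatorname{div}v_\ll)|W_K|^2$, which has the same form as the other cubic terms. With new symbols of the same size,
$$
\frac d{dt}\|W_K\|_2^2=\sum\operatorname{Re}\langle m[U_M^{\iota_1},W_{K'}^{\iota_2}],W_K\rangle+2\operatorname{Re}\langle F_K,W_K\rangle .
$$
Let $\mathcal E_K$ be the sum on the right with $m$ replaced by $b=m/(i\Phi)$. By Lemma 6, $\|b\|\lesssim\langle M\rangle^{11}$. By (10) and (11),
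$$
\sum_M\langle M\rangle^{12}\|U_M\|_\infty\lesssim\varepsilon T^{-1/2+\delta},\qquad
\sum_M\langle M\rangle^{11}\|P_M\mathcal N\|_\infty\lessapprox\varepsilon^2T^{-5/3}. \tag{23}
$$
In particular, $\sum K^{2s-2}|\mathcal E_K|\lesssim\varepsilon^3T^{-1/2+\delta}$.

Differentiate $\|W_K\|_2^2-\mathcal E_K$, using (2) and (22) in $\mathcal E_K$. The cubic sum cancels. Only the two transport terms from (22) could lose a derivative.

To treat them, write $b$ in terms of its kernel $\check b(y,y')$, and put $f=(U_M^{\iota_1})^y$ and $g=(W_{K'}^{\iota_2})^{y'}$. Since $v$ is real, the two terms combine to
$$
\int f\big(v^{y'}\cdot\nabla g\,\overline{W_K}+g\,v\cdot\nabla\overline{W_K}\big)
=\int\big(f\,(v^{y'}-v)\cdot\nabla g-\operatorname{div}(fv)\,g\big)\overline{W_K}.
$$
This is at most
$$C(1+K|y'|)\|f\|_{W^{1,\infty}}\|v\|_{W^{1,\infty}}\|W_{K'}\|_2\|W_K\|_2,$$
and (13) absorbs the factor $1+K|y'|$.

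By (7), (22) and (23), we conclude that
$$
\sum_{K>T^{1/10}}K^{2s-2}\Big|\frac d{dt}\big(\|W_K\|_2^2-\mathcal E_K\big)\Big|\lessapprox\varepsilon^3T^{-4/3+\delta}.
$$
Integrating over $I$ completes the proof of (3).

## 6. The $Z$ estimate

Fix $a\le N_2$, $K$ and $R$, and write
$$\|g\|_{K,R}=\langle K\rangle^{10}K^\delta(KR)^\alpha\|Q_Rg\|_2.$$
To prove (4), it suffices to show that $\|D_K\|_{K,R}\lessapprox\varepsilon^2T^{-\kappa\delta}$.

### 6.1. Reduction to $K\ge1/T$ and $R\le100T$

For $|x|\ge2|t|$, integration by parts bounds the kernel of $e^{it\Lambda}A(D)\tilde\chi_K(D)$ by $CK^2\langle Kx\rangle^{-10}$. So, for $r\ge4|t|$,
$$
\|e^{it\Lambda}A(D)\tilde\chi_K(D)F\|_{L^2(|x|\ge r)}\lesssim\|F\|_{L^2(|x|\ge r/2)}+\langle Kr\rangle^{-2}\|F\|_2. \tag{24}
$$
Apply this to the dyadic pieces of a profile and use (5). Every wave then satisfies $\|w\|_{L^2(|x|\ge r)}\lesssim\varepsilon r^{-9/10}$ for $r\ge8T$.

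Suppose $R>100\max(T,1/K)$. Combine the last bound with (9). The products of waves in the proof of Lemma 5 then have total norm $O(\varepsilon^2R^{-23/10})$ in $L^2(|x|\ge R/4)$. Here translations with $|y|\ge R/8$ are harmless, since their mass is exponentially small. The full $L^2$ norm of these products is $\lessapprox\varepsilon^2/T$. Hence (24) gives
$$
\|D_K\|_{K,R}\lessapprox\varepsilon^2\big(TR^{-13/10}+K^\delta(KR)^{-1}\big)\lesssim\varepsilon^2T^{-\delta}.
$$

If $K<1/T$ and $R\le100/K$, then (11) gives $\|D_K\|_{K,R}\lessapprox\varepsilon^2K^\delta\le\varepsilon^2T^{-\delta}$.

From now on, $K\ge1/T$ and $R\le100T$. Call $g$ *negligible* if
$$
\|g\|_2\lessapprox\varepsilon^2\langle K\rangle^{-12}\,T^{-1}\big(K^{-1}T^{\delta/2}+T^{19\delta}\big). \tag{25}
$$
This implies $\|g\|_{K,R}\lessapprox\varepsilon^2T^{-\delta/2}$, because $K^\delta(KT)^{-20\delta}\le T^{-\delta}$.

The contribution of $\mathcal N_{\ge4}$ is negligible by (11). The sum of the tiny blocks is negligible by (5) and (16).

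### 6.2. Low blocks

Put $\Theta=KR\ge1$. Split each profile $f_j=P_{K_j}\Omega^{a_j}V^{\iota_j}$ as $f_j'+f_j''$, where
$$f_j'=\tilde\chi_{K_j}(D)\big(\varphi(K_jx/\Theta)f_j\big).$$
Both parts are $O(\varepsilon)$ in $Y$, and $\|\partial_tf_j'\|_2\lessapprox\varepsilon^2/T$ by (11). The assumed $Z$ bound gives
$$
K_j^\delta\|f_j''\|_2\lesssim\varepsilon\Theta^{-\alpha},\qquad K_j^\delta\|Sf_j'\|_2\lesssim\varepsilon\Theta^{1-\alpha}.
$$
Apply Lemma 7(i) to the terms containing some $f_j''$. Apply Lemma 7(ii) and (19) to the remaining term. We get $\|Q_RB\|_2\lessapprox\varepsilon^2\Theta^{-\alpha}$, so
$$\|B\|_{K,R}\lessapprox\varepsilon^2K^\delta\le\varepsilon^2T^{-\kappa\delta}.$$
There are only $O(\log^2(2+T))$ low blocks.

### 6.3. Cubic terms

**Lemma 8.** *Let $w_1,w_2,w_3$ be waves. Let $p$ be a trilinear symbol such that $p$, $Sp$ and $\Omega p$ are Fourier transforms of measures of mass $O(1)$. Then*
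$$
K^{-1}\langle K\rangle^{-12}\big\|P_K\mathcal D\big[p[w_1,w_2,w_3]\big]\big\|_{K,R}\lessapprox\varepsilon^2T^{-\delta/2}.
$$

*Proof.* Suppose one input carries a multiplier vanishing at $\gamma$. Use Lemma 4 and (8) for that input, and $L^4$ for the other two:
$$
\big\|\mathcal D\big[p[\sigma(D)w_1,w_2,w_3]\big]\big\|_2\lessapprox\varepsilon^3T^{-1+\delta/3}. \tag{26}
$$
The same bound holds if a bounded function of $t$ is inserted. With the prefactor in the lemma, such terms are negligible. So we may replace each $w_j$ by $\chi^c(D)w_j$.

Let $\iota_j$ be the sign in the definition of $w_j$. Since $\chi_2=1$ on $\operatorname{supp}\chi^c$, we may further replace $\chi^c(D)w_j$ by
$$
\tilde w_j=e^{i\iota_jt\Lambda}g_j,\qquad g_j=\chi^c(D)\big(\varphi(x/T)\,e^{-i\iota_jt\Lambda}P_2w_j\big).
$$
Indeed, this changes an input by $O(\varepsilon T^{-9/10})$ in $L^2$. It changes the integral by $O(\varepsilon^3T^{1-9/10-5/3})$, which is again negligible.

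The $g_j$ are $O(\varepsilon)$ in $Y$, so (7), (8) and (26) hold for the $\tilde w_j$. Also
$$\|g_j\|_\Gamma\lesssim\varepsilon T^{1/10},\qquad \|\partial_tg_j\|_2\lessapprox\varepsilon/T.$$

Put $F=p[\tilde w_1,\tilde w_2,\tilde w_3]$ and $\iota=\iota_1+\iota_2+\iota_3$. For $\theta(t)=1$ or $\theta(t)=t/T$, integration by parts gives
$$
i(\Lambda-\iota\lambda(\gamma))\mathcal D[\theta F]=-\big[e^{-it\Lambda}\theta F\big]_{t_1}^{t_2}+\mathcal D\big[\theta'F+\theta(\partial_t-i\iota\lambda(\gamma))F\big].
$$
The operator $\partial_t-i\iota\lambda(\gamma)$ distributes over the three inputs, and
$$
(\partial_t-i\iota_j\lambda(\gamma))\tilde w_j=i\iota_j(\Lambda-\lambda(\gamma))\tilde w_j+e^{i\iota_jt\Lambda}\partial_tg_j .
$$
The first term on the right is covered by (26). All the remaining contributions are $\lessapprox\varepsilon^3T^{-5/3}$ by (7). Therefore
$$
\|(\Lambda-\iota\lambda(\gamma))\mathcal D[\theta F]\|_2\lessapprox\varepsilon^3T^{-1+\delta/3}. \tag{27}
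$$

The output frequency is at most $3\gamma+3c_0$. If $\iota\ne1$ or $K\le1$, then $|\lambda(\xi)-\iota\lambda(\gamma)|\gtrsim1$ on the output. In that case (27) makes the term negligible.

It remains to treat $\iota=1$ and $K\sim1$. Let $\sigma(r)=r\lambda'(r)-\gamma\lambda'(\gamma)$. Because $\iota=1$, the cubic phase $\Phi=-\lambda(\xi)+\sum\iota_j\lambda(\xi_j)$ satisfies
$$
S\Phi=-\sigma(\xi)+\sum_j\iota_j\sigma(\xi_j).
$$
Apply $S$ to $H=P_K\mathcal D[F]$.

- The terms containing $t\sigma(\xi_j)$ are controlled by (26).
- The term containing $t\sigma(\xi)$ is controlled by (27), since $|\sigma|\lesssim|\lambda-\lambda(\gamma)|$.
- The terms where $S$ falls on the symbol or on some $g_j$ are $O(\varepsilon^3T^{1+1/10-5/3})$. So is $\Omega H$.

Thus $\|H\|_\Gamma\lessapprox\varepsilon^3T^{\delta/3}$, while $\|H\|_2\lesssim\varepsilon^3T^{-2/3}$ by (7). By (19),
$$
\|Q_RH\|_2\lessapprox\varepsilon^3\min(R^{-1}T^{\delta/3},T^{-2/3})\le\varepsilon^3R^{-\alpha}T^{-13\delta}.\qquad∎
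$$

Lemma 8 handles $\mathcal N_3$. Indeed, the symbol of $\mathcal N_3$ is a polynomial in the symbols $\langle\cdot\rangle^{-2}$ of partial sums of frequencies. This class is rotation invariant and closed under $S$. Distributing $\langle D\rangle^{50}$ as in Lemma 5 supplies the factor $\langle K\rangle^{-50}$.

### 6.4. A low-frequency factor

The normal form (17) contains undifferentiated factors of $U$, which decay slowly at low frequency. We use the fact that they travel faster than the waves at frequency $\gamma$.

**Lemma 9.** *Let $U_1$ be as in (15), with $1/T\le K_1<c_1$. Let $w_2,w_3$ be waves, and put $\omega(y)=\min(K_1^{-1},\langle K_1y\rangle)$. Then*
$$
\|U_1^{y_1}w_2^{y_2}\|_2+\|\mathcal D[U_1^{y_1}w_2^{y_2}w_3^{y_3}]\|_2\lessapprox\varepsilon^2T^{-1+2\delta}\omega(y).
$$

*Proof.* Split $U_1=U'+U''$ as follows. If $|y|\ge T/100$, take $U'=U_1$. Otherwise take $U'=1_{|x|\le1.2t}\,U_1$. In both cases
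$$
\|U'\|_*+\|U'\|_4\lessapprox\varepsilon T^{-1/2+\delta}\omega(y).
$$
In the first case, Lemma 3 and Bernstein bound the left side by $\varepsilon T^\delta\min(K_1^{-1}T^{-1/2},K_1^{1/2})$, up to logarithms, and $1\le K_1T\lesssim K_1|y|$. In the second case, Lemma 3(a) with $J=[1.3,1.5]$ gives $|U'|\lesssim\varepsilon T^{-1/2+\delta}\langle x\rangle^{-1/2}$.

Hölder, (7) and Lemma 4 now bound the terms containing $U'$.

Since $T>4$, we have $t\ge3T/4$. On the support of $(U'')^{y_1}$ we therefore have $|x-y_j|\ge1.1t$. There $|w_j^{y_j}|\lesssim\varepsilon T^{-1+\delta/3}$ by (9). Together with $\|U''\|_2\lesssim\varepsilon T^\delta$, this bounds the remaining terms. ∎

### 6.5. Nonresonant blocks

We estimate the terms in (17). Each bound below has a spare factor $\langle\overline K\rangle^{-1}$, so the sum over blocks costs only logarithms. By symmetry, we consider $b[U_1,\dot U_2]$ for all $K_1,K_2$, and the boundary term for $K_1\le K_2$.

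By (10), (11) and (18), the part of $\dot U_2$ coming from $\mathcal N_{\ge3}$ contributes
$$\lessapprox\varepsilon^2K^{-1}\langle\overline K\rangle^{-30}T^{8\kappa-7/6+\delta}$$
in $L^2$. This is negligible. The quadratic part of $\dot U_2$ gives finitely many terms
$$
P_K\mathcal D\big[b'[U_1,w_2w_3]\big],\qquad\|b'\|\lesssim\langle K_2\rangle^{-50}\|b\|. \tag{28}
$$

*Case $K_1\ge c_1$.* Here $\|b\|\lesssim K^{-1}\langle\overline K\rangle^{12}$, and $\langle K_1\rangle^{50}U_1$ is a wave. Lemma 8 applies to (28), with $p$ a multiple of $b'(\xi_1,\xi_2+\xi_3)$. By the $L^4$ bound in (10), the boundary term is $\lessapprox\varepsilon^2K^{-1}\langle\overline K\rangle^{-30}T^{-1}$, which is negligible.

*Case $K_1<c_1$.* Here $K>K_T$, so $\|b\|\lesssim T^{9\kappa}\langle\overline K\rangle^{12}$. Either $K_1=\underline K$, or $K_1\sim\overline K\gtrsim T^{-\kappa}$. In both cases $\omega(y)\lesssim T^\kappa\langle\underline Ky\rangle$, so Lemma 9 can be integrated against the measure in (14).

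In the boundary term, $K_2\sim\overline K\gtrsim T^{-\kappa}$. So $U_2$ is a wave multiplied by a constant of size $O(T^\kappa\langle K_2\rangle^{-50})$. The boundary term and (28) are therefore bounded in $L^2$, up to logarithms, by
$$
\varepsilon^2\langle\overline K\rangle^{-30}T^{-1+11\kappa+2\delta}.
$$
Since $11\kappa+2\delta<19\delta$, they are negligible.

This proves (4), and hence Proposition 2 and Theorem 1. ∎
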